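\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}\newcommand{\Ud}{\dot{\mathcal U}}
\newcommand{\one}{\mathbf 1}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\m}{\mathsf m}\newcommand{\s}{\mathsf s}
\newcommand{\Com}{\operatorname{Com}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\begin{document}
\title{A short proof that the categorified ribbon element is central and invertible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof, over the integers, of the theorem of Beliakova and Habiro on the bicomplex lifting the ribbon element of quantum sl(2). Explicit homotopy inverses are replaced by one direct sum decomposition, which follows from an anticommutation relation and a count in the Grothendieck group.
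\end{abstract}
\maketitle

\section{Introduction}

Lauda \cite{Lau} categorified the idempotented form of quantum $\mathfrak{sl}_2$ by the Karoubi envelope $\Ud$ of a diagrammatic 2-category $\U$. By \cite{KLMS} the construction works over $\Z$. With the universal knot invariant in view, Beliakova and Habiro \cite{BH} lifted the ribbon element
\[
\mathrm r1_n=q^{-\frac{n^2}2-n}\sum_{k\ge0}(-1)^kq^{-kn-k}(q^{-2};q^{-2})_kF^{(k)}E^{(k)}1_n
\]
to a bicomplex $r\one_n=C\langle-\frac{n^2}2-n\rangle[\frac n2,\frac n2]$. The term of $C$ in row $k$ and column $l$ is
\[
C_{k,l}=\F^{(k)}\E^{(k)}\one_n\langle-kn-k\rangle\otimes\Lambda^lW_k ,
\]
where $W_k$ has a basis $w_1,\dots,w_k$ with $\deg w_j=-2j$. The differentials are recalled in Section \ref{poly}. Rotating all diagrams by $180$ degrees gives the bicomplex $r^{-1}\one_n=\sigma\omega\psi(r\one_n)$, where $\sigma,\omega,\psi$ are Lauda's symmetries.

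Let $\Com(\Ud)$ be the homotopy 2-category of bicomplexes, and let $\Ud_N$ be the quotient of $\Ud$ by $\one_{N+2}$, for $N\equiv n \bmod 2$. Products of $r$ and $r^{-1}$ are taken, as in \cite{BH}, in ${}^l\Com(\Ud)=\varprojlim\Com^b(\Ud_N)$. We prove the main theorem of \cite{BH} in the following form.

\begin{theorem}\label{main}
{\rm(Centrality)} For every 1-morphism $X$ of $\U$ there are isomorphisms
\[
\kappa_X\colon Xr\one_n\to rX\one_n,\qquad \eta_X\colon Xr^{-1}\one_n\to r^{-1}X\one_n
\]
in $\Com(\Ud)$. For every complex $X$ over $\U$ there are such homotopy equivalences between the total complexes.

{\rm(Invertibility)} Both $rr^{-1}\one_n$ and $r^{-1}r\one_n$ are isomorphic to $\one_n$ in ${}^l\Com(\Ud)$.

{\rm(Symmetry)} Up to isomorphism of bicomplexes, $\sigma\omega$ fixes $r\one_n$ and $r^{-1}\one_n$, and $r^{-1}\one_n\cong\psi(r\one_n)$.
\end{theorem}

The first part needs a comment. In \cite{BH} it is worded for all $X\in\Com(\U)$. The argument there treats 1-morphisms, and compatibility with 2-morphisms is left as a conjecture. We prove that compatibility for total complexes and deduce the statement for all $X$. The passage to total complexes cannot be avoided in general: Section \ref{example} gives a two-term column $X$ for which the bicomplexes $Xr$ and $rX$ are not homotopy equivalent. We do not know whether the bigrading can be kept when $X$ is a row.

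The proof in \cite{BH} constructs four chain maps and three homotopies and verifies their relations in the thick calculus. Invertibility is approached through flag varieties. Later, Hogancamp, Rose and Wedrich \cite{HRW} identified the total ribbon complex with a full twist in integrable quotients, and Vera \cite{V} proved that the Rickard complex of \cite{CR} is invertible and exchanges $\E$ with $\F$. These results concern total complexes over a field. We use none of them, and no lemma of \cite{BH}.

\subsection{Strategy of the proof of Theorem \ref{main}}
We first write $C$ in a basis of polynomials. The symmetry is then visible, and each column becomes a shifted Rickard complex. A single diagrammatic relation (Lemma \ref{anti}) decomposes the product of $\E$ with such a complex. Assembling the columns gives the following, for either sign of $n$.

\begin{theorem}\label{dec}
There is an isomorphism of bicomplexes
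\[
C\E\one_n[1,1]\oplus H_{-1}\oplus V\;\cong\;\E C\one_n\oplus H_n ,
\]
where $H_{-1}$ and $H_n$ are horizontally contractible and $V$ is vertically contractible.
\end{theorem}

Centrality for 1-morphisms follows at once. The same decomposition shows that $r^{-1}r$ can be compressed into one row, and a descending induction on the weight identifies this row with $\one_n$. Invertibility in turn gives centrality for complexes.

Several ideas are borrowed. The polynomial basis is that of the auxiliary bicomplex $\tilde r$ of \cite{BH}. Shifted Rickard complexes come from \cite{C} and were applied to the ribbon complex in \cite{HRW}. Anticommutators of cups with caps on Rickard complexes occur in \cite{CLS}, and generating series of bubbles are used as in \cite{BSW}. Lemmas \ref{contr} and \ref{right} are a form of the elimination of variables in \cite{KR}. Lemma \ref{onerow} is modelled on weight structures \cite{Bo}, and Section \ref{cx} follows the method of Elias and Hogancamp \cite{EH}.

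Sections \ref{facts}--\ref{rick} prepare the proof of Theorem \ref{dec}, which occupies Section \ref{proofdec}. Section \ref{inv} treats invertibility and Section \ref{cx} treats complexes. The two diagrammatic identities we need are checked in the Appendix.

\section{General facts}\label{facts}

\subsection{Definitions and conventions}
We follow \cite{Lau,KLMS}. All maps are homogeneous, and $q$-shifts are usually suppressed. Negative divided powers are zero. A dot is written $x$ on $\E$ and $y$ on $\F$, and the crossing $\tau$ satisfies $x_1\tau-\tau x_2=1$. We use the cups and cap
\[
\cup\colon\one\to\F\E,\qquad\cup'\colon\one\to\E\F,\qquad\cap\colon\F\E\to\one .
\]
The involution $\sigma\omega$ reflects diagrams in a vertical axis, and $\psi$ reflects them in a horizontal axis. Both reverse orientations and keep the labels of regions, and they commute.

Let $\bx$ and $\by$ be the alphabets of dots on a thick upward and a thick downward strand. Put $Q_\bx(t)=\prod_{x\in\bx}(t-x)$, and similarly $Q_\by(t)$. Upward diagrams can be computed as operators on partially symmetric polynomials \cite[Section 2]{KLMS}. A split $\s$ is an inclusion, and the merge $\m\colon\E\E^{(k)}\to\E^{(k+1)}$ is
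\begin{equation}\label{merge}
\m f=\sum_{u\in\bx}\frac{f(u;\bx\setminus u)}{\prod_{v\in\bx\setminus u}(u-v)} .
\end{equation}
For $\E^{(k)}\E$ replace $u-v$ by $v-u$. Merges are associative, and
\begin{equation}\label{sm}
\m\,\frac1{z-x_1}\,\s=\frac1{Q_\bx(z)},\qquad
\s\m=(1\otimes\m)(\tau\otimes1)(1\otimes\s)\quad\text{on }\E\E^{(k)},\ k\ge1 .
\end{equation}
Any basis of the polynomials symmetric in $j$ and in $l$ variables, over the fully symmetric ones, decomposes $\E^{(j)}\E^{(l)}$ into copies of $\E^{(j+l)}$. For downward strands we take the $\sigma\omega$-images of all these maps. Other choices of idempotents only change signs.

We also need a thick cup, a thick cap and a sideways crossing:
\begin{gather*}
\gamma=(1\otimes\m)(\cup'\otimes1)\colon\F^{(k-1)}\to\E\F^{(k)},\qquad
\epsilon=(1\otimes\cap)(\s\otimes1)\colon\F^{(k)}\E\to\F^{(k-1)},\\
\chi=-(1\otimes\epsilon)(\gamma\otimes1)\colon\F^{(k)}\E\to\E\F^{(k+1)}\E\to\E\F^{(k)} .
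\end{gather*}
They satisfy the sliding rule (see the Appendix)
\begin{equation}\label{slide}
x\chi-\chi x=\gamma\epsilon .
\end{equation}

We identify a 1-morphism $M$ with the functor it represents. This lets us speak of elements and images, and form $M[x]$ and $M((x^{-1}))$. It creates no new maps between 1-morphisms.

\subsection{Results on $\Ud$}
We quote four facts.
\begin{itemize}
\item[(U1)] Every 1-morphism is a finite sum of shifts of the lifts of canonical basis elements, and $K_0(\Ud)$ is the integral idempotented quantum group \cite[Section 5]{KLMS}. Hence a split epimorphism between 1-morphisms with the same class at $q=1$ is invertible.
\item[(U2)] The groups of 2-morphisms are free abelian. The endomorphisms of $\E\one_n$ of degree $0$ form $\Z$, and those of $\E^2\one_n$ of degree $-2$ form $\Z\tau$ \cite{Lau}, \cite[Section 5]{KLMS}.
\item[(U3)] The identity of $\E\F^{(k)}$ is a sum of 2-morphisms of the forms $\chi f$ and $x^i\gamma f$. This is the Sto\v si\'c formula with one thin strand \cite[Theorem 5.6, Corollary 5.8]{KLMS}.
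\item[(U4)] For given 1-morphisms and a given degree, the flag 2-representation $\Gamma_N$ is injective on 2-morphisms when $N$ is large \cite{Lau,BL}. It factors through $\Ud_N$, so this group of 2-morphisms is the same in $\Ud$ and in $\Ud_N$.
\end{itemize}

\subsection{Homotopies}
The differentials $d^H,d^V$ of a bicomplex anticommute, and brackets denote supercommutators. A \emph{horizontal homotopy} $h^H$ lowers the column by one and anticommutes with $d^V$. A \emph{vertical homotopy} $h^V$ lowers the row by one and anticommutes with $d^H$. As in \cite{BH}, the null-homotopic maps are those of the form $[d^H,h^H]+[d^V,h^V]$. A bicomplex is horizontally (vertically) contractible if its identity is $[d^H,h^H]$ (respectively $[d^V,h^V]$).

\subsection{Central elements}
On a word in $\E$ and $\F$ consider
\[
c(t)=\prod(t-y)\Big/\prod(t-x)=t^a(1+c_1t^{-1}+c_2t^{-2}+\cdots),
\]
with one factor for each strand. It commutes with crossings because it is symmetric, and with cups and caps because two factors cancel. So the $c_j$, which are the central elements of \cite{BH}, commute with all 2-morphisms.

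\section{The ribbon bicomplex in a polynomial basis}\label{poly}

\subsection{Differentials}
Put
\[
d=(\m\otimes\m)(1\otimes\cup\otimes1)\colon\F^{(k)}\E^{(j)}\to\F^{(k+1)}\E^{(j+1)} .
\]
The composite $d^2$ contains two nested cups with a crossing on each side. It vanishes because $\tau^2=0$. The differentials of $C$ are $d^H=\sum_{j\le k}c_jw_j\wedge$ and $d^V=(-1)^l\,d\circ\Lambda^l\alpha_k$, where
\[
\alpha_k(w_i)=w_i-(-1)^{k+1-i}e_{k+1-i}(\bx)\,w_{k+1}.
\]
Let $P_k\subset\Z[t]$ consist of the polynomials of degree less than $k$.

\begin{lem}\label{basis}
$C$ is isomorphic to the bicomplex with terms $\F^{(k)}\E^{(k)}\otimes\Lambda^lP_k$ and
\begin{equation}\label{diff}
d^H=(Q_\by-Q_\bx)\wedge,\qquad
d^V=(-1)^l(\m\otimes\m)\,\Lambda^l(t-u)\,(1\otimes\cup\otimes1),
\end{equation}
where $u$ is the dot on the new cup.
\end{lem}

\begin{proof}
For $f\in P_k$ write $f/Q_\bx=\sum_{i\ge1}a_i(f)t^{-i}$. The map $f\mapsto\sum_{i\le k}a_i(f)w_i$ is unitriangular, and it sends $Q_\by-Q_\bx$ to $\sum c_jw_j$. The $a_i$ do not change when $f$ is multiplied by $t-u$ and $u$ is added to $\bx$. Since $f$ has no term $t^{-1}$, we have $a_{k+1}=-\sum_{i\le k}(-1)^{k+1-i}e_{k+1-i}(\bx)a_i$. So multiplication by $t-u$ corresponds to $\alpha_k$.
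\end{proof}

From now on we use this basis. Let $\iota_j$ be the contraction with $a_j$, for $j\ge1$. The proof also shows that
\begin{equation}\label{iota}
[d^H,\iota_j]=c_j,\qquad[d^V,\iota_j]=0,\qquad[\iota_i,\iota_j]=0 .
\end{equation}

\subsection{Proof of Theorem \ref{main} (Symmetry)}
The functor $\sigma\omega$ exchanges $\bx$ and $\by$. In \eqref{diff} it fixes $d^V$ and changes the sign of $d^H$. Thus $(-1)^l$ is an isomorphism $r\cong\sigma\omega(r)$. Applying $\psi$ gives $\psi(r)\cong r^{-1}$, and $\sigma\omega(r^{-1})=\psi(r)$.\qed

\subsection{Columns}
We view $f_1\wedge\dots\wedge f_l$ as the antisymmetric polynomial $\det(f_a(t_b))$. Let $z_1,\dots,z_l$ be the dots on $\E^{(l)}$, and define
\[
\ev\colon\E^{(k)}\otimes\Lambda^lP_k\to\E^{(k-l)}\E^{(l)},\qquad
v\mapsto\frac{v(z_1,\dots,z_l)}{\prod_{a<b}(z_a-z_b)}\,\s .
\]

\begin{lem}\label{col}
The map $\ev$ is an isomorphism, and $\ev\circ\, d^V=(d\otimes1)\circ\ev$.
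\end{lem}

\begin{proof}
Up to sign, monomials go to the Schur polynomials in the $z_a$ indexed by partitions in an $l\times(k-l)$ rectangle. These form a basis over the symmetric polynomials.

Now compute $\ev\circ\, d^V$ by \eqref{merge}. Each term acquires the factor $(-1)^l\prod_a(z_a-u)$. This kills the terms in which $u$ is one of the $z_a$. In the other terms it cancels the part $\prod_a(u-z_a)$ of the denominator. What remains is the merge with $\E^{(k-l)}$.
\end{proof}

\section{Shifted Rickard complexes}\label{rick}

For $l,p\in\Z$ let $\Theta^l\one_p$ be the complex with $\F^{(k)}\E^{(k-l)}\one_p$ in degree $k$ and differential $d$. By Lemma \ref{col}, column $l$ of $C\one_n$ is $\Theta^l\one_{n+2l}\E^{(l)}$.

Let $b_e$ be the counterclockwise bubble with $e$ dots, fake bubbles included, and let $B(z)=\sum_e b_ez^{-e-1}$. In a region of weight $w$ this series is $z^w$ plus lower terms. On $\F^{(k)}\E^{(j)}\one_p$ put
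\[
\partial_i=(1\otimes\cap x^i\otimes1)(\s\otimes\s),\qquad
\Psi(z)=\frac{B(z)}{Q_\bx(z)Q_\by(z)}=z^{p+j-k}+\cdots,
\]
with the bubbles between the two strands. We write $\Res_z$ for the coefficient of $z^{-1}$. The next lemma is proved in the Appendix.

\begin{lem}\label{anti}
For all $i\ge0$ we have $\partial_id+d\partial_i=\Res_z z^i\Psi(z)$.
\end{lem}

Fix $\Theta=\Theta^l\one_p$ and put
\[
j=k-l,\qquad\nu=p-l+1,\qquad\Theta'_k=\F^{(k-1)}\E^{(j)}\one_p,\qquad M_k=\F^{(k)}\E\E^{(j)}\one_p .
\]
So $\Theta'$ is $\Theta^{l-1}\one_p$ moved up by one degree. The letter $x$ denotes both a variable and the dot on the thin $\E$. We define two maps to $\E\Theta\oplus\Theta'((x^{-1}))$:
\[
\phi(x^ig)=(x^i\gamma g,\ x^ig)\quad\text{on }\Theta'[x],\qquad
\xi=\Bigl(\chi,\ \sum_{i\ge0}x^{-i-1}\cdot\epsilon x^i\Bigr)\quad\text{on }M_k .
\]
By associativity of merges, $\gamma$ and $\phi$ commute with $d$. By \eqref{slide},
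\begin{equation}\label{xlin}
x\phi=\phi x,\qquad x\xi-\xi x=\phi\epsilon .
\end{equation}
A subscript such as $\ge\nu$ indicates that only those powers of $x$ are kept.

\begin{prop}\label{key}
For every $k$ the map
\[
(\phi,\ \xi,\ d\xi)\colon\ \Theta'_k[x]\oplus M_k\oplus M_{k-1}\to\E\Theta_k\oplus\Theta'_k((x^{-1}))_{\ge\nu}
\]
is an isomorphism.
\end{prop}

\begin{proof}
Let $I$ be the image of the map before truncation. It is stable under $x$ by \eqref{xlin}, and it projects onto $\E\Theta_k$ by (U3).

Let $\s$ split a thin strand off the left of the thick upward strand. By definition $\chi\s=-(\E\partial_0)\gamma$ and $\epsilon x^i\s=\partial_i$. Hence Lemma \ref{anti} gives, on $\Theta'_k$,
\[
\xi\s d+d\xi\s=\bigl(-\Res_z\Psi(z)\,\gamma,\ \Psi(x)_{<0}\bigr).
\]
In the first component $\Psi$ acts on $\Theta_k$. Sliding it down through $\gamma$ divides it by $z-x$, and $\Res_z\Psi(z)/(z-x)=\Psi(x)_{\ge0}$. Therefore
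\[
\phi\,\Psi(x)_{\ge0}+\xi\s d+d\xi\s=(0,\Psi(x)).
\]
On $\Theta'_k$ the series $\Psi(x)$ is monic of degree $\nu$. Since $I$ contains all the $(0,x^i\Psi(x)g)$, its truncation contains the whole second summand. So our map is onto.

Put $D=\max(\nu,0)$. The map restricts to
\[
\bigoplus_{0\le i<D}x^i\Theta'_k\oplus M_k\oplus M_{k-1}\to\E\Theta_k\oplus\bigoplus_{\nu\le i<D}x^i\Theta'_k ,
\]
and it induces the identity on the quotients $x^D\Theta'_k[x]$. The restriction is therefore onto as well, so it is a split epimorphism. At $q=1$ we have $[M_{k-1}]=j[\Theta'_k]$ and $[\E\Theta_k]=[M_k]+(\nu+j)[\Theta'_k]$. Both sides thus have class $[M_k]+(D+j)[\Theta'_k]$, and (U1) applies.
\end{proof}

\section{Proof of Theorem \ref{dec}}\label{proofdec}

We compare both $C\E$ and $\E C$ with a third bicomplex $G$. Theorem \ref{dec} is the combination of the three lemmas below.

\subsection{Intermediate bicomplex}
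Let $L$ have the terms $\F^{(k-1)}\E^{(k)}\one_n((x^{-1}))\otimes\Lambda^lP_k$, the vertical differential \eqref{diff}, and
\[
d^H=\bigl((t-x)Q_\by-Q_\bx\bigr)\wedge .
\]
Adding $u$ to both alphabets multiplies this polynomial by $t-u$, so the differentials anticommute. Let $G\subset L$ be the polynomials in $x$. For $s\in\Z$, the series of degree at most $l+s$ in column $l$ form a subbicomplex of $L$. Denote the quotient by $H_s$.

\begin{lem}\label{contr}
$H_s$ is horizontally contractible.
\end{lem}

\begin{proof}
The contraction $\iota_1$ with the coefficient of $t^{k-1}$ is a horizontal homotopy, and $[d^H,\iota_1]=c_1-x$. So $(c_1-x)^{-1}\iota_1$ contracts $L$. It lowers both the column and the degree in $x$ by one, and hence descends to $H_s$.
\end{proof}

\subsection{Comparison with $C\E$}
Define $\pi\colon G_{k+1,l+1}\to C_{k,l}\E$ by
\[
\pi(x^iv)=x^i\,\frac{v(t_1,\dots,t_l,x)}{\prod_a(t_a-x)}\,\s .
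\]
On the right, $x$ is the dot on the last strand of $\E^{(k)}\E$. The quotient is a polynomial because $v$ is antisymmetric. On column $0$ put $\pi=0$. Expanding a determinant shows that
\begin{equation}\label{piwedge}
\pi\bigl((t-x)f\wedge v\bigr)=f\wedge\pi(v).
\end{equation}

\begin{lem}\label{right}
The map $\pi$ and the projection give an isomorphism $G\cong C\E[1,1]\oplus H_{-1}$.
\end{lem}

\begin{proof}
After the split, the polynomial defining $d^H$ on $G$ becomes $(t-x)(Q_\by-Q_\bx)$. So $\pi$ commutes with $d^H$ by \eqref{piwedge}. Under $\ev$, the map $\pi$ is the identity of $\F^{(k)}\E^{(k-l)}$ tensored with
\[
\E^{(l+1)}[x]\to\E^{(l)}\E,\qquad x^i\mapsto x^i\s .
\]
Hence it commutes with $d^V$. It is also invertible on the span of $1,x,\dots,x^l$, which is the kernel of the surjection $G\to H_{-1}$.
\end{proof}

\subsection{Comparison with $\E C$}
Let $\mathsf M_k$ be the row $\F^{(k)}\E\E^{(k)}\otimes\Lambda P_k$ with differential $(Q_\by-Q_\bx)\wedge$. Let $V$ have the rows $\mathsf M_k\oplus\mathsf M_{k-1}$ and the differentials
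\[
d^H(a,b)=(d^Ha,-d^Hb),\qquad d^V(a,b)=(0,a).
\]
It is vertically contractible.

\begin{lem}\label{left}
$G\oplus V\cong\E C\oplus H_n$.
\end{lem}

\begin{proof}
The formulas for $\phi$ and $\xi$ define maps from $G$ and $\mathsf M_k$ to $\E C\oplus H_n$. Apply Lemma \ref{col} and Proposition \ref{key} to column $l$, with $p=n+2l$ and $\nu=n+l+1$. They show that
\begin{equation}\label{iso}
(\phi,\xi,d^V\xi)\colon G\oplus V\to\E C\oplus H_n
\end{equation}
is invertible in each bidegree. The map $\phi$ commutes with both differentials. We will correct $\xi$ so that it commutes with $d^H$.

Write $\by'$ for the alphabet of $\F^{(k-1)}$. On $\mathsf M_k$ and on row $k$ of $\E C$ and $L$, we have $d^H=((t-x)c(t)-Q_\bx)\wedge$. Here $c(t)$ is the central series of $\F^{(k)}\E$, $\E\F^{(k)}$ or $\F^{(k-1)}$ respectively, and in the last case it equals $Q_{\by'}$. So \eqref{xlin} gives
\[
d^H\xi-\xi d^H=-\phi\delta,\qquad\text{where }\delta=Q_{\by'}\wedge\epsilon\colon\mathsf M_k\to G_k .
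\]
The map $\delta$ anticommutes with $d^H$, since $Q_{\by'}\wedge Q_{\by'}=0$. We claim that it is null-homotopic.

Reordering the variables identifies $\E\E^{(k)}$ with $\E^{(k)}\E$, compatibly with dots and splits. Thus $\mathsf M_k$ is a row of $C\E$. By Lemmas \ref{contr} and \ref{right}, $\pi\colon G_{k+1}\to\mathsf M_k$ is a homotopy equivalence, so it suffices to treat $\delta\pi$.

Below the cap $\epsilon$ we have $Q_\by=(t-x)Q_{\by'}$. Hence \eqref{piwedge} gives
\[
\delta\pi(Q_\by\wedge v)=Q_{\by'}\wedge Q_{\by'}\wedge\epsilon\pi(v)=0 .
\]
On $G_{k+1}$, let $\beta$ multiply by $(c_1-x)^{-1}$ and take the polynomial part. Then $\beta[d^H,\iota_1]=1$, and the only term of $d^H$ that does not commute with $\beta$ is $-xQ_\by\wedge$. So the image of $1-[d^H,\beta\iota_1]$ lies in $Q_\by\wedge G_{k+1}$. It follows that $\delta\pi=\delta\pi[d^H,\beta\iota_1]$, which proves the claim.

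Choose $h\colon\mathsf M_k\to G_k$ with $d^Hh-hd^H=\delta$, and replace $\xi$ by $\xi+\phi h$. Now \eqref{iso} is a map of bicomplexes. It is still invertible, because we have only composed it with a unitriangular automorphism of its source.
\end{proof}

\subsection{Proof of Theorem \ref{main} (Centrality for 1-morphisms)}
Theorem \ref{dec} gives a homogeneous homotopy equivalence $C\E[1,1]\to\E C$. Its component $C_{0,0}\E\to\E C_{1,1}$ is a cup of degree $-n-1$. In $r\E\one_n$ and $\E r\one_n$ these two terms carry the shifts $-\frac{n^2}2-3n-4$ and $-\frac{n^2}2-2n-3$. So the equivalence $r\E\one_n\to\E r\one_n$ has degree zero.

Let $\kappa_\E$ be its inverse. Applying $\sigma\omega$ gives $\kappa_\F$. Composition and direct sums give $\kappa_X$ for every 1-morphism of $\U$, and applying $\psi$ gives $\eta_X$.\qed

\section{Proof of the invertibility of the ribbon bicomplex}\label{inv}

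\subsection{Reduction to one row}
Call a bicomplex \emph{$a$-connected} if it has a vertical homotopy $g$ with $[d^V,g]=1$ on all rows $k<a$. This property passes to sums, to summands, and to composites with 1-morphisms.

\begin{lem}\label{conn}
$\E^aC$ is $a$-connected for all $a\ge0$.
\end{lem}

\begin{proof}
By Proposition \ref{key}, $\E\Theta$ is a summand of the sum of $\Theta'[x]$ and a contractible complex. By induction on $a$, all the complexes $\E^a\Theta^l\one_p$ are therefore $a$-connected.

Let $a\ge1$. The columns of $H_{-1}$ are sums of complexes $\Theta'\E^{(l)}$, so those of $\E^{a-1}H_{-1}$ are $a$-connected. Let $g$ be the sum of their homotopies and $h$ the horizontal contraction. Then $[d^H,hg]$ is a vertical homotopy, and
\[
[d^V,[d^H,hg]]=[d^H,h[d^V,g]]=1\quad\text{on the rows }k<a .
\]
So $\E^{a-1}H_{-1}$ is $a$-connected. By Theorem \ref{dec}, $\E^aC$ is a summand of $\E^{a-1}(C\E[1,1]\oplus H_{-1}\oplus V)$, and induction on $a$ finishes the proof.
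\end{proof}

We now work in $\Ud_N$. For $w>0$ the 1-morphism $\one_w$ is a summand of $\E\F\one_w$. Hence $\one_n=0$ for $n>N$, and $r^{\pm1}\one_n$ are bounded.

\begin{lem}\label{onerow}
In $\Com^b(\Ud_N)$, the bicomplex $Z=r^{-1}r\one_n$ is a retract of its row $Z_0$.
\end{lem}

\begin{proof}
We have $Z\cong\psi(C)C$. Row $-k$ of $\psi(C)$ is a Koszul complex $K$ on $\F^{(k)}\E^{(k)}$, with differential $\sum_{j\le k}c'_j\theta_j$. Here the $\theta_j$ are the Koszul contractions and the $c'_j$ are the central elements of this factor.

Let $c_j$ denote the central elements of the whole composite $KC$, and put $\zeta_j=\sum_{i=1}^jc'_{j-i}\iota_i$ with $c'_0=1$. The series $c(t)$ is multiplicative, so \eqref{iota} gives $[d^H,\zeta_j]=c_j-c'_j$. Conjugation by $\prod_j(1+\zeta_j\theta_j)$ therefore fixes $d^V$ and replaces $\sum c'_j\theta_j$ by $\sum c_j\theta_j$.

By Lemma \ref{conn}, $\F^{(k)}\E^{(k)}C$ is $k$-connected. Its homotopy commutes with the $c_j$, as every 2-morphism does. Since $K$ sits in row $-k$, we conclude that $KC$ is $0$-connected.

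Let $g$ be the sum of these homotopies over the rows of $\psi(C)$, and put $e=1-[d^V,g]$ on $Z$. This endomorphism is homotopic to the identity. On the negative rows of $Z$ it is strictly triangular with respect to $k$, so some power $e'$ of $e$ vanishes there. Rotation preserves $Z$ and reverses the order of its rows. It turns $e'$ into an endomorphism $e''\simeq1$ that vanishes on the positive rows.

Now $e'e''$ is supported on $Z_0$. It thus defines chain maps $Z\to Z_0\to Z$, and their composite $(e'e'')^2$ is homotopic to the identity.
\end{proof}

\subsection{Total complexes}
Being the rotation of $r$, the bicomplex $r^{-1}$ is its two-sided dual. The coevaluation $\coev\colon\one_n\to r^{-1}r\one_n$ is a map of bicomplexes.

\begin{lem}\label{tot}
In $\Ud_N$, the map $\coev$ is a homotopy equivalence of total complexes.
\end{lem}

\begin{proof}
We use descending induction on $n$, the case $n>N$ being trivial. By centrality and the induction hypothesis,
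\[
\E r^{-1}r\one_n\simeq r^{-1}r\one_{n+2}\E\simeq\E\one_n .
\]
By (U2), this identifies $\E\coev$ with multiplication by an integer. The triangle identity makes $\E\coev\,r^{-1}$ a split monomorphism. So the integer acts invertibly on $\E r^{-1}$, and hence on $\E r^{-1}r\simeq\E$. Thus the cone $Y$ of $\coev$ satisfies $\E Y\simeq0$.

Cancel the identity component of $\coev$ in $Y$. The remaining terms, and those of the dual $Y^\vee$, are sums of 1-morphisms $\F^{(j)}\E^{(j)}\F^{(k)}\E^{(k)}$ with $(j,k)\ne(0,0)$. Each is a summand of a word ending in $\E$. Since $Y^\vee$ is bounded, $Y^\vee Y\simeq0$. But $Y$ is a retract of $YY^\vee Y$, so $Y\simeq0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (Invertibility)}
For bicomplexes concentrated in row $0$, chain maps and homotopies are the same as those of the total complexes. So totalization is fully faithful on their retracts in $\Com^b(\Ud_N)$. By Lemmas \ref{onerow} and \ref{tot}, $\coev$ is invertible in $\Com^b(\Ud_N)$.

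The coevaluations for different $N$ are compatible, and hence so are their inverses. This gives $r^{-1}r\one_n\cong\one_n$ in ${}^l\Com(\Ud)$. Applying $\sigma\omega$ gives $rr^{-1}\one_n\cong\one_n$.\qed

\section{Centrality for complexes}\label{cx}

Until Section \ref{example} we work with total complexes over $\Ud$. We write $\mathbf{Hom}$ for the complex of maps of $q$-degree zero.

\subsection{Naturality}

\begin{lem}\label{ff}
For 1-morphisms $X,Y$, the map $\Hom(X,Y)\to\mathbf{Hom}(rX,rY)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
This holds over each $\Ud_N$, where $r$ is invertible. By (U4), the cone of the map is the inverse limit of the cones over the $\Ud_N$. These are acyclic and the transition maps are surjective, so the limit is acyclic.
\end{proof}

\begin{prop}\label{nat}
After changing the signs of some of the maps $\kappa_{\F\one_n}$, the $\kappa_X$ commute up to homotopy with all 2-morphisms of $\U$.
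\end{prop}

\begin{proof}
For $f\colon X\to Y$, Lemma \ref{ff} gives a unique $\Phi(f)$ with $\kappa_Y\circ fr\simeq r\Phi(f)\circ\kappa_X$. Since $\kappa_{XY}=(\kappa_XY)(X\kappa_Y)$, this defines a 2-functor $\Phi$ fixing all 1-morphisms. We check that it fixes the generators.

By \eqref{iota}, the dot on $\E$ is homotopic to the central element $c_1$ on both $\E r$ and $r\E$. So $\Phi(x)=x$. By (U2), $\Phi(\tau)$ is a multiple of $\tau$, and the relation $x_1\tau-\tau x_2=1$ forces $\Phi(\tau)=\tau$.

By (U2) and adjunction, $\Phi$ multiplies each cup and cap by an integer. Consider the four of them whose strand separates the weights $n$ and $n+2$. By the zigzag relations, each of the two adjunctions is multiplied by a sign. The two signs agree, because one of the two bubbles of degree zero made of this strand is a real bubble and equals $1$. Multiplying $\kappa_{\F\one_{n+2}}$ by this sign makes $\Phi$ fix all four.
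\end{proof}

\subsection{Proof of Theorem \ref{main} (Centrality for complexes)}
Let $X=(X^a,d_X)$ be a complex. If $X$ is not bounded below, totalize $Xr$ and $rX$ with formal direct sums. We construct a chain map $\sum_{i\ge0}\kappa^{(i)}$, where $\kappa^{(i)}\colon X^ar\to rX^{a+i}$ has homological degree $-i$ and $\kappa^{(0)}=\kappa_{X^a}$. With $d_r$ the total differential of $r$, we must solve
\[
[d_r,\kappa^{(i)}]=-[d_X,\kappa^{(i-1)}].
\]
The right side is a cocycle of degree $1-i$ in $\mathbf{Hom}(X^ar,rX^{a+i})$. It is a coboundary by Proposition \ref{nat} if $i=1$, and by Lemma \ref{ff} if $i\ge2$.

The cone of this chain map is the sum of the contractible cones of the $\kappa_{X^a}$, with a differential perturbed by terms that raise $a$. Let $h$ be the sum of the contractions. In each total degree $a$ is bounded above, so the anticommutator of $h$ with the differential is unitriangular and invertible. Hence the cone is contractible, and we have found $\kappa_X$. Applying $\psi$, which exchanges formal sums and products, gives $\eta_X$.\qed

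\subsection{Why total complexes are needed}\label{example}
Let $X$ be the column $\E\one_0\xrightarrow{x}\E\one_0$. Apply $\Gamma_2$ with rational coefficients and then $-\otimes_A\Q$, where $A=\Gamma_2(\one_0)=\Q[x]/(x^2)$. Then $rX$ lies in column $1$, while $\E r\one_0$ becomes
\[
\Q\xrightarrow{\ d^V\ }A\xrightarrow{\ d^H\ }A .
\]
Up to signs, $d^V(1)=x$, and both $d^H$ and the dot on $\E$ act by $x$.

The bicomplex $Xr$ consists of a source and a target copy of this. The element $1\in A$ in column $0$ of the target copy is a nonzero vertical cohomology class. Its image under $d^H$ is the vertical coboundary of $\pm1$ in column $1$ of the source copy. So the horizontal cohomology of the vertical cohomology of $Xr$ is nonzero in column $0$. This iterated cohomology is a homotopy invariant of bicomplexes, and therefore $Xr\not\cong rX$ in $\Com(\Ud)$.

\section{Appendix}

\subsection{The sliding rule}
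The map $-\chi$ is the mate of $\s\m\colon\F\F^{(k)}\to\F^{(k)}\F$. Let $u$ and $v$ be the dots on the incoming and outgoing thin strands. Then $x\chi-\chi x$ is the mate of $v\,\s\m-\s\m\,u$. By the mirror image of \eqref{merge}, this operator sends $f$ to
\[
\sum_{u\in\by}\frac{(v-u)f(u;\by\setminus u)}{\prod_{y\ne u}(y-u)}
=\sum_{u\ne v}\frac{f(u;\by\setminus u)}{\prod_{y\ne u,v}(y-u)}
=(\m\otimes1)(1\otimes\s)f .
\]
The mate of the last map is $\gamma\epsilon$, which proves \eqref{slide}.

\subsection{Proof of Lemma \ref{anti}}
We start from two defining relations of $\U$ \cite{Lau}. The first is the curl relation on $\E$. The second is the decomposition of the identity of $\E\F$, turned by a right angle to become a relation on $\F\E$:
\begin{align}
(\cap\otimes1)(1\otimes\tau)(\cup\otimes1)&=\sum_{a+e=-1}b_ex^a,\label{curl}\\
(1\otimes\cap\otimes1)(\tau\otimes\tau)(1\otimes\cup\otimes1)&=-\cup\cap+\sum_{a+a'+e=-2}y^ab_ex^{a'}.\label{r2}
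\end{align}
Here $a,a'\ge0$. The bubbles lie on the left of $\E$, so in \eqref{r2} they are between the strands.

Put $i$ dots on the cap and use
\[
x_1^i\tau=\tau x_2^i+\sum_{a''+a'=i-1}x_1^{a''}x_2^{a'} .
\]
The right side of \eqref{curl} becomes $\sum_{a+e=i-1}b_ex^a=\Res_zz^iB(z)/(z-x)$. The mirror image of this formula holds on $\F$. The left side of \eqref{r2} becomes
\[
\Xi_i=-\cup\cap x^i+\sum_{a+a'+e=i-2}y^ab_ex^{a'}
=-\cup\cap x^i+\Res_z\frac{z^iB(z)}{(z-y)(z-x)} .
\]
Indeed, the terms with $a'\ge i$ come from \eqref{r2}, and those with $a'<i$ come from the dotted curls on $\F$.

For $k,j\ge1$, the second formula in \eqref{sm} and its mirror image give
\[
\partial_id=(\m\otimes\m)(1\otimes\Xi_i\otimes1)(\s\otimes\s).
\]
The first term of $\Xi_i$ contributes $-d\partial_i$. The second contributes $\Res_zz^i\Psi(z)$, by the first formula in \eqref{sm}.

If $k$ or $j$ is zero, then $d\partial_i=0$. In that case $\partial_id$ is a dotted curl between a split and a merge, or the bubble $b_i$ if $k=j=0$. It equals $\Res_zz^i\Psi(z)$ by the same formulas.\qed

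\end{document}
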